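# Quantum fluctuations of a quenched bright soliton for arbitrary quench ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiplying the coupling constant of a bright soliton by $A^2$ converts it into daughter solitons and radiation. We solve the linearized quantum fluctuation problem for this quench for every real $A>1/2$. In the modes $\operatorname{sech}x\,P_L(\tanh x)$, the response of all the scattering data is given by Hahn polynomials. This yields explicit covariances of the norms, velocities, positions, and phases of all daughter solitons, for both the white-noise and the correlated-noise vacuum. Earlier analytic results for the quench covered $A=2$ and $A=3$. For every integer $A$, we diagonalize the norm and velocity covariance matrices, reduce the others to finite sums, and determine the emitted radiation. With correlated noise, a fourfold quench emits on average $11/35$ of an atom. We also show that the particle-number-conserving correction to the Bogoliubov modes affects only the common phase of the daughter solitons.

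## I. Introduction

The focusing nonlinear Schrödinger equation (NLSE) is the mean-field description of an attractive one-dimensional Bose gas, and it is solvable by inverse scattering [1,2]. Suppose that the gas forms an elementary "mother" soliton and that its coupling constant is suddenly multiplied by $A^2$. For integer $A=n$, the result is an $n$-soliton breather. For other values of $A$, the daughter solitons are accompanied by radiation [3]. Such quenches have been performed in condensates [4,5], and the experimental ratios need not be perfect squares. The three-soliton breather of Ref. [5] was made with $A^2\approx7.1$ (see the review [6]).

In mean-field theory the daughter solitons have no relative motion, so their separation is a signature of quantum fluctuations. Yurovsky et al. [7] studied this effect for $A=2$ by the Bethe ansatz, with up to 23 atoms. Marchukov et al. [8] treated large atom numbers by the linearization method of quantum optics [9,10], again for $A=2$. The work closest to ours is that of Ruhl, Dunjko, and Olshanii [11]. They used the canonical structure of the NLSE to obtain analytic covariances for $A=2$ and $A=3$, in two noise models. Their calculation differentiates the explicit $n$-soliton solution by computer algebra. It must be repeated for each $n$, and it requires a background without radiation.

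There is a parallel literature on noise in optical fibers. For general pulses, the covariances of the scattering data have been expressed through Jost functions or matrix eigenvectors, which remain to be evaluated for each pulse [12–14]. Explicit statistics are available for a box-shaped pulse [15].

We use the variables and noise models of Ref. [11], and improve on its results in three ways.

1. We obtain the full covariance matrix of the daughter solitons for every real $A>1/2$. For integer $A$, we also find the principal axes and variances of the norm and velocity fluctuations.
2. We include the continuous spectrum, and compute the number of atoms that quantum fluctuations eject from an $n$-soliton breather.
3. We explain, for all $A$, why most results are insensitive to the number-conserving correction to the Bogoliubov modes. Reference [11] observed this and left part of it unexplained.

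Several ingredients are known. The expression of first variations through products of Jost solutions is classical [2,16]. Solving a problem by tridiagonalizing it is the idea of the $J$-matrix method [17]. Differentiation is known to be tridiagonal in the basis we use [18], and this basis coincides, up to normalization and phases, with the "Lanczos supermodes" that Gustin et al. [19] introduced for a single quantum soliton. Our key observation is that the whole linearized scattering problem at $A\operatorname{sech}x$, including its nonlocal part, is tridiagonal in this basis and can be solved for every $A$.

Section II derives this solution, and Sec. III applies it to the quench. The fluctuations are computed in Sec. IV. As in Refs. [8,11], all quantum statements refer to the linearized theory, that is, to leading order in the inverse atom number at fixed $A$.

## II. Legendre treatment of the scattering data

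### A. Quantities of interest

We use the units of Ref. [11], in which the NLSE is $i\psi_t=-\psi_{xx}-2|\psi|^2\psi$ and the atom number is $N=\int|\psi|^2dx$. The associated scattering problem is

$$
v_1'=\eta v_1+\psi v_2,\qquad v_2'=-\psi^*v_1-\eta v_2 . \tag{1}
$$

Let $W(v,w)=v_1w_2-v_2w_1$. The Jost solutions are defined by $J^-\sim(1,0)e^{\eta x}$ as $x\to-\infty$ and $J^+\sim(0,1)e^{-\eta x}$ as $x\to+\infty$. For $\eta=ik$ with $k$ real, we also use $\tilde J\sim(1,0)e^{ikx}$ as $x\to+\infty$. Set

$$
a(\eta)=W(J^-,J^+),\qquad b(k)=W(\tilde J,J^-).
$$

Each zero $\eta_j$ of $a$ with $\operatorname{Re}\eta_j>0$ describes a soliton, and at that zero $J^-=b_jJ^+$. Up to a constant shift of the phases, the canonical variables of Refs. [2,11] are given by

$$
\eta_j=\tfrac14(\rho_j+ip_j),\qquad \ln b_j=q_j+i\phi_j . \tag{2}
$$

Here $\rho_j$ is the norm of the soliton, $p_j$ its velocity, $2q_j/\rho_j$ its position, and $\phi_j$ its phase. The atoms not bound in solitons are counted by the trace formula [2]

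$$
N_{\rm rad}=N-\sum_j\rho_j=-\frac1\pi\int\ln\left(1-|b(k)|^2\right)dk . \tag{3}
$$

We perturb the field $\psi=A\operatorname{sech}x$. Satsuma and Yajima [3] showed that for this field the zeros of $a$ are simple, and

$$
\eta_j=A-\tfrac12-j,\qquad b_j=\pm1,\qquad b(k)=-\frac{\sin\pi A}{\cosh\pi k}. \tag{4}
$$

The integer $j$ satisfies $0\le j<A-\frac12$, so $j=0$ labels the heaviest soliton. Throughout, we write

$$
M=2A,\qquad \Lambda_L=L(L+1).
$$

### B. Variations as products of solutions

For two solutions $v,w$ of Eq. (1) with the same $\eta$, define

$$
f=v_1w_1+v_2w_2,\qquad h=v_1w_1-v_2w_2,\qquad s=v_1w_2+v_2w_1,
$$

and

$$
I[v,w]=\int(v_2w_2\,\delta\psi+v_1w_1\,\delta\psi^*)\,dx
=\int(f\operatorname{Re}\delta\psi-ih\operatorname{Im}\delta\psi)\,dx. \tag{5}
$$

First let $\delta\psi$ have compact support. By Eq. (1), the derivative of $W(\delta J^-,w)$ is the integrand of $I[J^-,w]$. To the right of the support we therefore have $W(\delta J^-,w)=I[J^-,w]$, while $\delta J^+=\delta\tilde J=0$.

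At $\eta=\eta_j$, the function $K=\partial_\eta J^--b_j\partial_\eta J^+$ solves Eq. (1), and $W(K,J^+)=a'(\eta_j)$. To the right of the support, varying $J^-=b_jJ^+$ gives

$$
\delta J^-+K\,\delta\eta_j=J^+\delta b_j .
$$

Taking Wronskians with $J^+$ and with $K$, and also varying the definition of $b(k)$, we find

$$
\delta\eta_j=-\frac{I[J^-,J^+]}{a'(\eta_j)},\qquad
\delta\ln b_j=-\frac{I[J^+,K]}{a'(\eta_j)},\qquad
\delta b(k)=-I[J^-,\tilde J]. \tag{6}
$$

All products in Eq. (6) are bounded; for the second pair, this follows from $J^+=O(e^{-\eta_j|x|})$ and $K=O(e^{\eta_j|x|})$. The formulas therefore extend to integrable $\delta\psi$.

For each of the three pairs, one of the products $v_1w_2$ and $v_2w_1$ vanishes at $+\infty$, and the other vanishes at $-\infty$. Their difference is the constant $W(v,w)$. Hence

$$
s(+\infty)+s(-\infty)=0. \tag{7}
$$

Finally, Eq. (1) gives the closed system

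$$
f'=2\eta h,\qquad h'=2\eta f+Ms\operatorname{sech}x,\qquad s'=-Mh\operatorname{sech}x. \tag{8}
$$

### C. Legendre modes

Let $z=\tanh x$ and $e_L(x)=P_L(z)\operatorname{sech}x$, where $P_L$ is the Legendre polynomial. Since $dz=\operatorname{sech}^2x\,dx$, the $e_L$ form an orthogonal basis of $L^2(\mathbb R)$, with $\int e_L^2dx=2/(2L+1)$. We expand

$$
\delta\psi=\frac12\sum_{L\ge0}\sqrt{2L+1}\,e_L(x)\,(X_L+iY_L). \tag{9}
$$

For a bosonic field, $[X_L,Y_{L'}]=i\delta_{LL'}$. In terms of the moments $f_L=\int e_Lf\,dx$ and $h_L=\int e_Lh\,dx$,

$$
I[v,w]=\frac12\sum_L\sqrt{2L+1}\,(f_LX_L-ih_LY_L). \tag{10}
$$

The standard Legendre identities, with $P_{-1}=0$, give

$$
e_L'=\frac{L^2e_{L-1}-(L+1)^2e_{L+1}}{2L+1},\qquad
e_L\operatorname{sech}x=\frac{d}{dx}\,\frac{P_{L+1}(z)-P_{L-1}(z)}{2L+1}.
$$

We multiply the first two equations of (8) by $e_L$, integrate by parts, and use the third equation to eliminate $s'$. The only possible boundary term occurs at $L=0$, and it vanishes by Eq. (7). The result is

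$$
\begin{aligned}
2\eta(2L+1)h_L&=(L+1)^2f_{L+1}-L^2f_{L-1},\\
2\eta(2L+1)f_L&=\left[(L+1)^2-M^2\right]h_{L+1}-\left[L^2-M^2\right]h_{L-1},
\end{aligned} \tag{11}
$$

with $f_{-1}=h_{-1}=0$.

### D. Solution of the recurrences

Assume for now that $M$ is not an integer. Then Eq. (11) determines all moments from $f_0$ and $h_0$. Introduce the Hahn polynomials

$$
Q_L(\eta)=\sum_{m=0}^{L}\frac{(-L)_m(L+1)_m(\eta+\frac12-A)_m}{(m!)^2\,(1-M)_m}, \tag{12}
$$

where $(x)_m$ is the rising factorial. In the notation of Ref. [20], Sec. 9.5, these are $Q_L(A-\frac12-\eta;0,0,M-1)$. They have parity $(-1)^L$ and obey

$$
2\eta(2L+1)Q_L=(L+1)(M-L-1)Q_{L+1}+L(M+L)Q_{L-1}. \tag{13}
$$

This identity is rational in $M$, so it holds for noninteger $M$ as well.

Define two sequences by $c_0=d_0=1$ and

$$
\left(\frac{c_L}{c_{L-1}},\ \frac{d_L}{d_{L-1}}\right)=
\begin{cases}
\left(-\dfrac{L}{M+L},\ \dfrac{M-L}{L}\right),&L\text{ odd},\\[3mm]
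\left(\dfrac{M-L}{L},\ -\dfrac{L}{M+L}\right),&L\text{ even}.
\end{cases} \tag{14}
$$

The solution of Eq. (11) is

$$
(f_L,h_L)=Q_L(\eta)\times
\begin{cases}
(f_0c_L,\ h_0d_L),&L\text{ even},\\
(h_0d_L,\ f_0c_L),&L\text{ odd}.
\end{cases} \tag{15}
$$

Indeed, after this substitution, Eq. (14) reduces each line of Eq. (11) to Eq. (13).

It remains to find $f_0$ and $h_0$. Let $S$ be any of $\eta_j$, $\ln b_j$, and $b(k)$, and absorb the constant prefactor in Eq. (6) into $f$ and $h$. A change of amplitude, $\delta\psi=e_0\,\delta A$, shows that $f_0=\partial_AS$. A phase rotation $\psi\to e^{i\theta}\psi$ shows that $-iAh_0=\partial_\theta S$. This rotation leaves $\eta_j$ unchanged and multiplies $b_j$ and $b(k)$ by $e^{-i\theta}$. Equation (4) then gives

$$
(f_0,h_0)=
\begin{cases}
(1,\ 0),&S=\eta_j,\\
(0,\ 1/A),&S=\ln b_j,\\
-\left(\pi\cos\pi A,\ A^{-1}\sin\pi A\right)\operatorname{sech}\pi k,&S=b(k).
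\end{cases} \tag{16}
$$

Equations (10), (15), and (16) are our principal result. They give the first-order response of all the scattering data to an arbitrary perturbation. The moments are continuous in $A$, so integer $M$ is obtained by taking a limit.

## III. A concrete setting: the quenched soliton

### A. Creating the daughter solitons

Before the quench, the coupling is $1/A^2$ times its final value. The mother soliton is then

$$
\psi=A\nu\operatorname{sech}\nu x,\qquad \nu=\frac{N}{2A^2}.
$$

The field and its quantum state are unchanged at the instant of the quench. We must therefore combine the post-quench response with the pre-quench statistics of $X_L$ and $Y_L$.

For general $\nu$, we use the modes $\sqrt\nu\,e_L(\nu x)$ in Eq. (9). Rescaling Eq. (1) multiplies $\delta\rho_j$ and $\delta p_j$ by $\nu^{1/2}$, and $\delta q_j$, $\delta\phi_j$, and $\delta b$ by $\nu^{-1/2}$. Below, $x$, $k$, and $\eta_j$ refer to $\nu=1$, and the dependence on $N$ is restored in the prefactors.

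### B. The soliton parameters

At $\eta=\eta_j$, the sum (12) terminates at $m=j$. Thus $Q_L(\eta_j)$ is a polynomial of degree $j$ in $\Lambda_L$. It is regular at integer $M$, because $M>2j+1$. For example,

$$
Q_L(\eta_0)=1,\qquad Q_L(\eta_1)=1-\frac{\Lambda_L}{M-1}. \tag{17}
$$

Define

$$
C_{jL}=\sqrt{2L+1}\,c_LQ_L(\eta_j),\qquad D_{jL}=\sqrt{2L+1}\,d_LQ_L(\eta_j). \tag{18}
$$

Separating real and imaginary parts in Eq. (2), we obtain, for every $A>1/2$,

$$
\begin{aligned}
\delta\rho_j&=\frac{\sqrt{2N}}{A}\sum_{L\text{ even}}C_{jL}X_L,&\qquad
\delta\phi_j&=-\frac1{\sqrt{2N}}\sum_{L\text{ even}}D_{jL}Y_L,\\
\delta p_j&=-\frac{\sqrt{2N}}{A}\sum_{L\text{ odd}}C_{jL}Y_L,&
\delta q_j&=\frac1{\sqrt{2N}}\sum_{L\text{ odd}}D_{jL}X_L.
\end{aligned} \tag{19}
$$

Two steps of Eq. (14) multiply $c_L$ or $d_L$ by $1-2M/L+O(L^{-2})$, so both sequences are $O(L^{-M})$. Hence $C_{jL}$ and $D_{jL}$ are $O(L^{-2\eta_j-1/2})$, and they are square summable.

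### C. The radiation

For noninteger $M$, Eqs. (15) and (16) give $\delta b(k)$ directly. The limit $A\to n$, with $n$ an integer, needs more attention. In this case $b$ vanishes in mean-field theory, and all radiation is due to fluctuations.

Put $M=2n(1+\epsilon)$. For $L\ge2n$, Eqs. (12) and (14) give $Q_L\simeq\hat Q_L/\epsilon$ and $c_L\simeq\epsilon\,\hat c_L$, with finite $\hat Q_L$ and $\hat c_L$. Also, $A^{-1}\sin\pi A\simeq(-1)^n\pi\epsilon$. All moments therefore have finite limits. To state them, we set $M=2n$ and define

$$
E(\Lambda)=\prod_{\substack{0\le l<M\\ l\text{ even}}}(\Lambda-\Lambda_l),\qquad
F(\Lambda)=\prod_{\substack{0<l<M\\ l\text{ odd}}}(\Lambda-\Lambda_l),\qquad
R_L=\frac{E(\Lambda_L)}{F(\Lambda_L)}. \tag{20}
$$

Appendix A shows that, for $L\ge M$, the ratio $d_L/\hat c_L$ equals $R_L$ for even $L$ and $1/R_L$ for odd $L$. Consequently, the operator $\beta^\dagger(k)=-\delta b(k)/\sqrt\pi$ is

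$$
\beta^\dagger(k)=\sum_{L<M}\xi_L(k)Z_L+\sum_{L\ge M}\chi_L(k)\,\alpha_L^\dagger,\qquad
\alpha_L^\dagger=\frac{X_L-iR_LY_L}{\sqrt{2R_L}}. \tag{21}
$$

Here $Z_L=X_L$ for even $L$, $Z_L=-iY_L$ for odd $L$, and

$$
\xi_L=\frac{(-1)^n\sqrt{\pi(2L+1)}}{2}\,\frac{c_LQ_L(ik)}{\cosh\pi k},\qquad
\chi_L=\pm\sqrt{\frac\pi2(2L+1)\hat c_Ld_L}\;\frac{\hat Q_L(ik)}{\cosh\pi k}. \tag{22}
$$

The sign of $\chi_L$ will not matter.

Appendix A also shows that the $\chi_L$ form an orthonormal basis of $L^2(\mathbb R)$. The $Z_L$ commute with one another and with their adjoints, so $[\beta(k),\beta^\dagger(k')]=\delta(k-k')$. Expanding Eq. (3) and normal ordering, we obtain the number of radiated atoms,

$$
\hat N_{\rm rad}=\int\beta^\dagger(k)\beta(k)\,dk. \tag{23}
$$

The scale $\nu$ cancels from this expression.

## IV. The computation of covariances

### A. White-noise vacuum

The white-noise vacuum is annihilated by $\delta\hat\psi(x)$. Every Legendre mode is then in its ground state, with $\langle X_L^2\rangle=\langle Y_L^2\rangle=1/2$. Equation (19) gives

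$$
\begin{aligned}
\langle\delta\rho_i\delta\rho_j\rangle&=\frac N{A^2}\sum_{L\text{ even}}C_{iL}C_{jL},&\quad
\langle\delta\phi_i\delta\phi_j\rangle&=\frac1{4N}\sum_{L\text{ even}}D_{iL}D_{jL},\\
\langle\delta p_i\delta p_j\rangle&=\frac N{A^2}\sum_{L\text{ odd}}C_{iL}C_{jL},&
\langle\delta q_i\delta q_j\rangle&=\frac1{4N}\sum_{L\text{ odd}}D_{iL}D_{jL}.
\end{aligned} \tag{24}
$$

All symmetrized covariances between different types of parameter vanish.

### B. The correlated-noise vacuum

In this model [8,11,21], the fluctuation field is built from the Bogoliubov modes of the mother soliton [22]. After rescaling the wavenumber and absorbing a phase into the mode operators, the field is

$$
\delta\hat\psi=\frac1{\sqrt\pi}\int\left[U_k\hat B(k)+V_k^*\hat B^\dagger(k)\right]dk, \tag{25}
$$

where $[\hat B(k),\hat B^\dagger(k')]=\delta(k-k')$ and

$$
U_k=e^{2ikx}\frac{(2k+i\tanh x)^2}{1+4k^2},\qquad
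V_k=e^{2ikx}\frac{\operatorname{sech}^2x}{1+4k^2}.
$$

The vacuum is annihilated by $\hat B(k)$. In the number-conserving version, which we adopt, $U_k$ and $V_k$ are projected orthogonally to $e_0$. We apply this projection last.

For $A=1$, the Jost solutions are

$$
J^-=\frac{e^{ikx}}{2ik+1}\,(2ik-\tanh x,\ -\operatorname{sech}x),\qquad
\tilde J=\frac{2ik+1}{2ik-1}\,J^- .
$$

For this pair, $f=U_k-V_k$ and $h=U_k+V_k$. The Legendre moments of the Bogoliubov modes can therefore be read off by comparing Eq. (10) with the $n=1$ case of Eq. (21). In that case $R_L$ reduces to

$$
r_L=\frac{\Lambda_L}{\Lambda_L-2}. \tag{26}
$$

We find $h_0=f_1=0$ and, for $L\ge2$,

$$
\sqrt{\frac{2L+1}{2\pi}}\;(f_L,\ h_L)=\left(r_L^{-1/2},\ r_L^{1/2}\right)\chi_L .
$$

By orthonormality, the operators $\hat B_L=\int\chi_L\hat B\,dk$ are independent annihilation operators. Taking moments of Eq. (25) gives $X_0=Y_1=0$ and

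$$
X_L=\sqrt{\frac{r_L}{2}}\,(\hat B_L+\hat B_L^\dagger),\qquad
iY_L=\frac{\hat B_L-\hat B_L^\dagger}{\sqrt{2r_L}}\qquad(L\ge2). \tag{27}
$$

Thus the modes $L\ge2$ are in a product of squeezed vacua, with $\langle X_L^2\rangle=r_L/2$ and $\langle Y_L^2\rangle=1/(2r_L)$.

The variable $X_1$ is fixed by the center of mass. For the pair above, $s$ is proportional to $(e^{2ikx}\operatorname{sech}x)'$. Equation (8) then gives $\int xh\operatorname{sech}x\,dx=\frac12\int s\,dx=0$. Since $\int xe_L\operatorname{sech}x\,dx$ equals $2/\Lambda_L$ for odd $L$ and vanishes for even $L$, we have

$$
\sum_{L\text{ odd}}\frac{\sqrt{2L+1}}{\Lambda_L}X_L=0.
$$

Using $D_{j1}=2\sqrt3\,\eta_j$, we see that eliminating $X_1$ from $\delta q_j$ replaces $D_{jL}$ by

$$
\tilde D_{jL}=D_{jL}-\frac{4\eta_j\sqrt{2L+1}}{\Lambda_L}. \tag{28}
$$

We now apply the number-conserving projection, which deletes the mode $L=0$. Because $X_0$ already vanishes, its only effect is to set $Y_0=0$. In Eq. (19), $Y_0$ appears only in the phases, with the coefficient $D_{j0}=1$ for every $j$. *The projection therefore changes only the common phase of the daughter solitons.* It leaves all norms, velocities, positions, and phase differences unchanged as operators. This accounts for the cancellations noted in Appendix B of Ref. [11].

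The covariances for correlated noise are

$$
\begin{aligned}
\langle\delta\rho_i\delta\rho_j\rangle&=\frac N{A^2}\sum_{L=2,4,\dots}r_L\,C_{iL}C_{jL},&\quad
\langle\delta\phi_i\delta\phi_j\rangle&=\frac1{4N}\sum_{L=2,4,\dots}\frac{D_{iL}D_{jL}}{r_L},\\
\langle\delta p_i\delta p_j\rangle&=\frac N{A^2}\sum_{L=3,5,\dots}\frac{C_{iL}C_{jL}}{r_L},&
\langle\delta q_i\delta q_j\rangle&=\frac1{4N}\sum_{L=3,5,\dots}r_L\,\tilde D_{iL}\tilde D_{jL}.
\end{aligned} \tag{29}
$$

The mixed symmetrized covariances again vanish.

### C. Results

#### 1. The $n$-soliton breather

Let $A=n$. Then $c_L=0$ for $L\ge M=2n$, so each norm or velocity covariance has at most $n$ terms. Appendix B reduces each position or phase covariance to a finite sum. Its value is $(u+u'\pi^2)/N$, with $u$ and $u'$ rational.

The norm and velocity matrices can be diagonalized. For $L,L'<M$, the Hahn orthogonality relation [20] is

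$$
\sum_{j=0}^{M-1}Q_L(n-\tfrac12-j)\,Q_{L'}(n-\tfrac12-j)=\frac{M\,\delta_{LL'}}{2L+1}\prod_{l=1}^L\frac{M+l}{M-l}.
$$

By Eq. (14), the product on the right is $1/|c_Ld_L|$. If $L$ and $L'$ have the same parity, the terms with $j<n$ contribute half of the sum. In that case

$$
\sum_{j=0}^{n-1}C_{jL}C_{jL'}=n\sigma_L\delta_{LL'},\qquad
\sigma_L=\left|\frac{c_L}{d_L}\right|=\prod_{l=1}^L\left(\frac{4n^2-l^2}{l^2}\right)^{(-1)^l}. \tag{30}
$$

It follows that the vectors $\big(Q_L(\eta_j)\big)_{j=0}^{n-1}$ are the principal axes in both noise models. Even $L$ gives the axes of the norms, and odd $L$ those of the velocities. The principal variances are

$$
\frac Nn\,\sigma_L\tau_L,\qquad L=0,\dots,2n-1. \tag{31}
$$

For white noise, $\tau_L=1$. For correlated noise, $\tau_0=\tau_1=0$, and $\tau_L=r_L^{(-1)^L}$ for $L\ge2$. Table I lists the first cases.

**Table I.** Principal variances divided by $N$. Even $L$ refers to the $\rho_j$ and odd $L$ to the $p_j$. W and C denote white and correlated noise.

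| $L$ | $n=2$, W | $n=2$, C | $n=3$, W | $n=3$, C | $n=4$, W | $n=4$, C |
|---|---|---|---|---|---|---|
| 0 | 1/2 | 0 | 1/3 | 0 | 1/4 | 0 |
| 1 | 1/30 | 0 | 1/105 | 0 | 1/252 | 0 |
| 2 | 1/10 | 3/20 | 8/105 | 4/35 | 5/84 | 5/56 |
| 3 | 9/70 | 3/28 | 8/315 | 4/189 | 3/308 | 5/616 |
| 4 | | | 2/63 | 20/567 | 9/308 | 5/154 |
| 5 | | | 50/693 | 20/297 | 75/4004 | 5/286 |
| 6 | | | | | 25/1716 | 35/2288 |
| 7 | | | | | 245/5148 | 105/2288 |

For $n=2$ and $3$, the sums over even and odd rows equal the traces of the corresponding matrices in Ref. [11]. Individual entries are equally easy to compare. For the lightest soliton at $n=3$, Eq. (24) gives

$$
\langle\delta\rho_2^2\rangle=\frac N9\left(1+\frac{64}{245}+\frac4{49}\right)=\frac{47N}{315},
$$

which is the value reported there.

The limit of large breather order follows from

$$
\sigma_{2m}=\frac{\Gamma(m+\frac12)^2}{\pi n\,(m!)^2}\,
\frac{\Gamma(n+m+1)\,\Gamma(n-m+\frac12)}{\Gamma(n+m+\frac12)\,\Gamma(n-m)}.
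$$

For $n\to\infty$ with $L/(2n)\to y\in(0,1)$, Stirling's formula and Eq. (30) give

$$
n\sigma_L\to\frac{\sqrt{1-y^2}}{\pi y}\quad(L\text{ even}),\qquad
n\sigma_L\to\frac{y}{\pi\sqrt{1-y^2}}\quad(L\text{ odd}). \tag{32}
$$

Also $\tau_L\to1$, so the two noise models have the same limiting spectrum. The norms fluctuate most in patterns that vary slowly from one daughter soliton to the next. The velocities fluctuate most in rapidly alternating patterns.

#### 2. Noninteger quenches

Equations (24) and (29) remain valid when the mean field contains radiation. As an application, we sum the series for the relative velocity of the two heaviest solitons, for any $A>3/2$. This is the quantity that controls dissociation.

By Eq. (17), we need the sums $S_m=\sum_{L\text{ odd}}(2L+1)c_L^2\Lambda_L^m$. The $j=0$ eigenfunction of Eq. (1) is $(e^{-x/2},-e^{x/2})\operatorname{sech}^Ax$. Normalizing its products so that $f_0=1$, we obtain from Eq. (15), for odd $L$,

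$$
c_L=\int_{-1}^1P_L(z)\,u(z)\,dz,\qquad u(z)=-\frac{z(1-z^2)^{A-1}}{\mathrm B(\frac12,A)},
$$

where $\mathrm B$ is the beta function. The Legendre operator $\mathcal L=-\partial_z(1-z^2)\partial_z$ acts as

$$
\mathcal Lu=\left[2A(2A-1)-\frac{4(A-1)^2}{1-z^2}\right]u.
$$

For $A>3/2$ this function is square integrable, and its Legendre moments are $\Lambda_Lc_L$. Parseval's identity gives $S_0=2\int u^2dz$, $S_1=2\int u\mathcal Lu\,dz$, and $S_2=2\int(\mathcal Lu)^2dz$. These are beta integrals:

$$
S_0=\frac{2\,\mathrm B(\frac32,2A-1)}{\mathrm B(\frac12,A)^2},\qquad
\frac{S_1}{S_0}=3A-1,\qquad
\frac{S_2}{S_0}=\frac{2(15A^3-33A^2+19A-3)}{2A-3}.
$$

For white noise, the variance of $p_0-p_1$ is $NS_2/[A(2A-1)]^2$. For correlated noise, $S_2$ is replaced by $S_2-2S_1$, which gives

$$
\left\langle(\delta p_0-\delta p_1)^2\right\rangle=
\frac{12N(A-1)(5A^2-8A+2)}{A^2(2A-1)^2(2A-3)}\;
\frac{\mathrm B(\frac32,2A-1)}{\mathrm B(\frac12,A)^2}. \tag{33}
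$$

The variance in physical units is obtained by multiplying by $(g/2\hbar)^2$, where $g$ is the post-quench coupling constant.

At $A=2$ and $A=3$, Eq. (33) equals $6N/35$ and $184N/3465$, in agreement with the tables of Ref. [11]. It diverges as $A\to3/2$, where the second soliton disappears into the continuum. At fixed $N$, the linearization cannot be used arbitrarily close to this threshold.

#### 3. Emitted atoms

We return to $A=n$. The terms of Eq. (21) belong to different modes and are uncorrelated in both noise models. Equation (23) therefore gives

$$
\langle\hat N_{\rm rad}\rangle=\frac14\sum_{L<M}g_L\tau_L
+\frac14\sum_{L\ge M}\left(\frac{R_L}{r_L}+\frac{r_L}{R_L}-2\right), \tag{34}
$$

where $r_L$ is replaced by 1 for white noise, and

$$
g_L=(2L+1)c_L^2\;\frac\pi2\int\frac{|Q_L(ik)|^2}{\cosh^2\pi k}\,dk.
$$

The even moments of $\frac\pi2\operatorname{sech}^2\pi k$ are the Bernoulli-polynomial values $|B_{2m}(\frac12)|=1,\frac1{12},\frac7{240},\frac{31}{1344},\dots$. The second sum in Eq. (34) is evaluated by partial fractions, using

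$$
\sum_{L\ge M}\frac1{\Lambda_L-\Lambda_l}=\frac{H_{M+l}-H_{M-l-1}}{2l+1}\qquad(l<M),
$$

where $H_l$ is the harmonic number. The mean number of emitted atoms is thus a rational number, independent of $N$, for every $n$.

For $n=1$ with correlated noise there is no quench, and Eq. (34) vanishes as it should. For $n=2$,

$$
Q_1=\tfrac23\eta,\qquad Q_2=\eta^2-\tfrac54,\qquad Q_3=\tfrac{10}3\eta^3-\tfrac{41}6\eta,
$$

so that $(g_0,g_1,g_2,g_3)=(1,\frac1{225},\frac9{25},\frac{69}{245})$. With $R_L/r_L=(\Lambda_L-6)/(\Lambda_L-12)$, the correlated-noise result is

$$
\langle\hat N_{\rm rad}\rangle=\frac14\left[\frac32\cdot\frac9{25}+\frac56\cdot\frac{69}{245}
+6\left(\frac{363}{980}-\frac{29}{100}\right)\right]=\frac{11}{35}. \tag{35}
$$

The white-noise value is $62/105$.

By Markov's inequality, Eq. (35) implies that a fourfold quench emits no atoms with probability at least $24/35$. This is compatible with the Bethe-ansatz calculation of Ref. [7], where the two-soliton states carry more than 80% of the probability for $8\le N\le23$.

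## V. Conclusion

The linearized scattering problem at $A\operatorname{sech}x$ reduces to a Hahn recurrence in the Legendre basis. The same basis separates the Bogoliubov vacuum of the mother soliton into independent squeezed modes. Together, these facts give the covariances of all daughter-soliton parameters for every quench that leaves at least one soliton. They also give the radiation accompanying a breather of any order.

Equation (19) does not depend on the noise model, so it can also be used with thermal or technical noise once the correlators of $X_L$ and $Y_L$ are specified. Corrections at finite $N$, including the behavior at the half-integer thresholds of $A$, lie outside the linearized theory and are not treated here.

## Appendix A: The radiation modes

Here $M=2n$. We prove the two statements used in Sec. III C.

**1. The ratio $d_L/\hat c_L$.** Since $\Lambda_L-\Lambda_l=(L-l)(L+l+1)$,

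$$
E(\Lambda_L)=\prod_{m=0}^{n-1}(L-2m)(L+2m+1),\qquad
F(\Lambda_L)=\prod_{m=0}^{n-1}(L-2m-1)(L+2m+2). \tag{A1}
$$

Cancelling common factors gives $R_LR_{L-1}=L^2/(L^2-M^2)$ for $L>M$. By Eq. (14), the sequence $(d_L/\hat c_L)^{(-1)^L}$ obeys the same relation. It remains to compare the two sequences at $L=M$.

The product of $(M-l)/l$ over odd $l<M$ equals 1, and so does the product over even $l$ with $0<l<M$. Using $\hat c_M=c_{M-1}$, we obtain

$$
\frac{d_M}{\hat c_M}=\prod_{l=1}^M\left(\frac l{M+l}\right)^{(-1)^l}.
$$

By Eq. (A1), this equals $R_M$.

**2. Orthonormality and completeness.** Equation (14) gives

$$
\hat c_Md_M=\frac{(M!)^2}{(2M)!},\qquad
\frac{\hat c_Ld_L}{\hat c_{L-1}d_{L-1}}=\frac{L-M}{L+M}\quad(L>M).
$$

For $L=M$, only the last term of Eq. (12) is singular as $\epsilon\to0$. Hence

$$
\hat Q_M(\eta)=\frac{(2M)!}{(M!)^3}\prod_{j=0}^{n-1}(\eta^2-\eta_j^2).
$$

With $|\Gamma(\frac12+ik)|^2=\pi/\cosh\pi k$, Eq. (22) becomes

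$$
|\chi_M(k)|^2=\frac{(2M+1)!}{2\pi(M!)^4}\left|\Gamma(n+\tfrac12+ik)\right|^4. \tag{A2}
$$

This is the weight, normalized to unit mass, of the continuous Hahn polynomials with all four parameters equal to $n+\frac12$ (Ref. [20], Sec. 9.4).

The $\hat Q_L$ satisfy Eq. (13) with $\hat Q_{M-1}=0$. Choose the plus signs in Eq. (22), and set $\Pi_L=i^{L-M}\chi_L/\chi_M$. Then $\Pi_M=1$ and

$$
k\,\Pi_L=\gamma_{L+1}\Pi_{L+1}+\gamma_L\Pi_{L-1},\qquad
\gamma_L=\frac L2\sqrt{\frac{L^2-M^2}{4L^2-1}}.
$$

This is the recurrence of the orthonormal continuous Hahn polynomials of degree $L-M$ for the weight (A2) [20]. The $\chi_L$ are therefore orthonormal. They are complete because the weight is positive and decays exponentially.

## Appendix B: Finite sums for positions and phases

Again let $M=2n$. Comparing initial values and two-step ratios in Eqs. (14) and (A1) gives

$$
d_L=\frac{(-1)^nM!}{F(\Lambda_L)}\quad(L\text{ even}),\qquad
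d_L=\frac{(-1)^{n+1}M!}{E(\Lambda_L)}\quad(L\text{ odd}).
$$

Recall that $Q_L(\eta_j)$ has degree $j<n$ in $\Lambda_L$. Each position or phase series in Eq. (24) therefore has the form $\sum(2L+1)G(\Lambda_L)$, taken over all $L\ge0$ of one parity. The function $G$ is rational and is $O(\Lambda^{-2})$ at infinity. Its partial-fraction expansion is

$$
G(\Lambda)=\sum_l\left[\frac{\mu_l}{(\Lambda-\Lambda_l)^2}+\frac{\omega_l}{\Lambda-\Lambda_l}\right],\qquad\sum_l\omega_l=0,
$$

where $l<M$ has the parity opposite to that of $L$, and all coefficients are rational.

We use the identities

$$
\frac{2L+1}{\Lambda_L-\Lambda_l}=\frac1{L-l}+\frac1{L+l+1},\qquad
\frac{(2l+1)(2L+1)}{(\Lambda_L-\Lambda_l)^2}=\frac1{(L-l)^2}-\frac1{(L+l+1)^2}.
$$

Here $L-l$ is odd and $L+l+1$ is even. Summed up to $L=T$, the first expression gives $H_T-H_l+o(1)$. The second sums to $\pi^2/12+\sum_{m=1}^lm^{-2}$. The terms $H_T$ cancel, leaving

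$$
\sum_L(2L+1)G(\Lambda_L)=\sum_l\left[\frac{\mu_l}{2l+1}\left(\frac{\pi^2}{12}+\sum_{m=1}^l\frac1{m^2}\right)-\omega_lH_l\right]. \tag{B1}
$$

For correlated-noise positions, $\tilde D_{j1}=0$. The product $\tilde D_{iL}\tilde D_{jL}$ thus supplies a double zero at $\Lambda=2$, where $r_L$ has a simple pole. Hence $G(2)=0$, and Eq. (B1) applies unchanged.

For correlated-noise phases, the factor $1/r_L$ adds a pole at zero, and the sum starts at $L=2$. Write $G=\omega/\Lambda+G_1$, with $G_1$ regular at zero. The added pole contributes $\omega(H_T-1)+o(1)$, and the terms $H_T$ still cancel. The result is the right-hand side of Eq. (B1) for $G_1$, minus $G_1(0)+\omega$.

As an example, take $n=2$, $i=j=0$, and correlated noise. The position and phase series have, respectively,

$$
G=\frac{36(\Lambda-2)}{\Lambda(\Lambda-6)^2},\qquad
G=\frac{576}{\Lambda(\Lambda-2)(\Lambda-12)^2}.
$$

These give $N\langle\delta q_0^2\rangle=\frac34+\frac{\pi^2}{10}$ and $N\langle\delta\phi_0^2\rangle=\frac34+\frac{\pi^2}{70}$, the values found in Ref. [11].
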